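\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\im}{Im}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}

\title{\bf \Large{Inner Functions and Orbit Counting}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of the two orbit counting theorems of Ivrii and Urba\'nski for inner functions of finite Lyapunov exponent which fix the origin. The starting point is an exact formula for the average of the counting function against an explicit measure on the disk. For a general inner function, the Ces\`aro asymptotics then follow from Jensen's formula, and hold outside a set of logarithmic capacity zero. For a one component inner function, the full asymptotics follow from Koebe's theorem and a maximum principle. No laminations or ergodic theorems are used.
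\end{abstract}

\tableofcontents

\section{Introduction}

A holomorphic map $F: \D \to \D$ is an {\em inner function} if its radial limits lie on the unit circle almost everywhere with respect to the normalized Lebesgue measure $m$. It is {\em centered} if $F(0) = 0$. Its {\em Lyapunov exponent} is
$$
\chi = \int_{\partial \D} \log |F'| \, dm,
$$
where $|F'(\zeta)|$ is the modulus of the angular derivative, taken to be infinite where the angular derivative does not exist.

Equip the disk with the hyperbolic metric $2|dz|/(1-|z|^2)$, and let $B_R$ be the ball of radius $R$ about the origin. The orbit counting problem asks for the growth of
$$
\mathcal N(z, R) = \# \bigl \{ w \in B_R : F^{\circ n}(w) = z \text{ for some } n \ge 0 \bigr \}, \qquad z \in \D \setminus \{0\}.
$$
The purpose of this paper is to give simple proofs of the two main theorems of O.~Ivrii and M.~Urba\'nski \cite{IU24}. The first concerns Ces\`aro averages:

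\begin{theorem}
\label{thm-cesaro}
Let $F$ be a centered inner function with $\chi < \infty$, other than a rotation. For all $z \in \D \setminus \{0\}$ outside a set of logarithmic capacity zero, and in particular for Lebesgue almost every $z$,
$$
\lim_{R \to \infty} \frac{1}{R} \int_0^R \frac{\mathcal N(z,S)}{e^S} \, dS = \frac{1}{2\chi} \log \frac{1}{|z|}.
$$
\end{theorem}

As in \cite{IU24}, we call $F$ a {\em one component} inner function if its singular values lie in a compact subset of the disk, so that $F$ is a covering map over some annulus $\{\rho < |z| < 1\}$. This agrees with the definition of W.~Cohn \cite{cohn}, see \cite[Section 7]{IU23}. For these functions, no averaging is needed:

\begin{theorem}
\label{thm-sharp}
Let $F$ be a centered one component inner function with $\chi < \infty$, which is not of the form $e^{i\alpha} z^d$, $d \ge 1$. For all $z \in \D \setminus \{0\}$ outside a countable set,
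$$
\mathcal N(z,R) \, \sim \, \frac{1}{2\chi} \log \frac{1}{|z|} \cdot e^R, \qquad \text{as } R \to \infty.
$$
\end{theorem}

\begin{remark}
(i) In \cite{IU24}, the exceptional set in Theorem \ref{thm-cesaro} is shown to have zero area. The improvement to zero capacity is a by-product of the proof below.

(ii) For $d \ge 2$, the map $e^{i\alpha} z^d$ is conjugate to $z^d$ by a rotation, so it has to be excluded from Theorem \ref{thm-sharp} together with $z^d$.

(iii) The paper \cite{IU24} also describes analogues for parabolic inner functions, which we do not discuss.
\end{remark}

\subsection{An overview of the proofs}

Ivrii and Urba\'nski work on a Riemann surface lamination, following McMullen \cite{mcmullen}. For Theorem \ref{thm-cesaro}, they show that almost every inverse orbit is asymptotically linear, construct a geodesic flow and prove that it is ergodic. For Theorem \ref{thm-sharp}, they prove that this flow is mixing, by way of the horocyclic flow. The same strategy is used in the recent work \cite{ivrii-parabolic}.

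We stay in the disk. In Section \ref{sec:average}, we write down a measure $\sigma$ for which
$$
\int_\D \mathcal N(z,R) \, d\sigma(z) = \cosh R - 1 \qquad \text{and} \qquad \int_\D \log \frac{1}{|z|} \, d\sigma(z) = \chi.
$$
The first identity is a telescoping sum and the second is Green's formula. Together, they account for the constant $1/(2\chi)$. It only remains to show that limits of $e^{-R} \mathcal N(z,R)$, or of its Ces\`aro averages, are {\em some} multiples of $\log (1/|z|)$.

For one component inner functions, this comes down to the fact that a certain renewal equation has only constant bounded solutions (Part \ref{part:one}). For Ces\`aro averages, it follows by summing Jensen's formula over the iterates of $F$ (Part \ref{part:general}). The two parts are independent.

Besides textbook facts, we use one result without proof: a theorem of Ahern and Clark on Frostman shifts, which is stated in Section \ref{sec:inner}. It is also used in \cite{IU24}, and we only need it for Theorem \ref{thm-sharp}.

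\subsection{Notes and references}

The lemmas of Section \ref{sec:inner} are variants of those in \cite[Section 2]{IU24}. In particular, the idea of Lemma \ref{a-priori} is taken from there. The second identity above is known, see \cite[Section 3]{ivrii-inner} and \cite{BN}. We include its short proof.

The use of renewal equations in orbit counting goes back to Lalley \cite{lalley}. In \cite{IU23}, transfer operators are used to count pre-images on the circle for one component inner functions with $\log |F'| \in L^{1+\varepsilon}$. Section \ref{sec:renewal} follows instead the pattern of Feller's proof of the renewal theorem via the Choquet--Deny lemma \cite[Chapter XI]{feller}, which Kesten \cite{kesten} extended to Markov chains. The treatment of eigenfunctions in Step 2 of that section is standard, cf.~\cite[Chapter 4]{PP}. That $z^d$ is the only lattice case was shown in \cite[Section 5]{IU23}; Step 3 proves the form of this fact that we need. Lemma \ref{proportional} is modelled on the classical argument that exceptional values in Nevanlinna theory have capacity zero \cite{nevanlinna}.

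\section{Inner Functions}
\label{sec:inner}

From now on, $F$ is a centered inner function with $\chi < \infty$ which is not a rotation. The letter $C$ denotes positive constants that depend only on $F$. We write
$$
G(z) = \log \frac{1}{|z|}, \qquad g(z,w) = \log \biggl | \frac{1 - \overline{z} w}{w - z} \biggr |, \qquad q(z) = \frac{|z|}{1-|z|}.
$$
Note that
\begin{equation}
\label{eq:Gq}
\frac{1}{1+q} \le G \le \frac{1}{q}, \qquad e^{d_\D(0,z)} = 1 + 2q(z) = \coth \frac{G(z)}{2}.
\end{equation}

We count pre-images with multiplicity. This affects $\mathcal N(z,R)$ only if $z$ is one of the countably many critical values of the iterates of $F$, so it has no bearing on either theorem. By the Schwarz lemma, an orbit passes through $z \ne 0$ at most once, so
$$
\mathcal N(z,R) = \sum_{n \ge 0} \ \sum_{F^{\circ n}(w) = z} \mathbf 1_{B_R}(w).
$$

For $z \ne 0$ and $0 < r < 1$, Jensen's formula for $(F^{\circ n} - z)/(1 - \overline z F^{\circ n})$ reads
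\begin{equation}
\label{eq:jensen}
\sum_{F^{\circ n}(w) = z} \log^+ \frac{r}{|w|} = G(z) - \int_{\partial \D} g \bigl (z, F^{\circ n}(r\zeta) \bigr ) \, dm(\zeta).
\end{equation}
The theorem of Ahern and Clark \cite{AC} mentioned above says that {\em if $F$ is an inner function with $\chi < \infty$, then the Frostman shift $F_z = (F - z)/(1 - \overline z F)$ is a Blaschke product for all but countably many $z \in \D$.}

\begin{lemma}
\label{heights}
For any $z \in \D \setminus \{0\}$ and $n \ge 0$,
$$
\sum_{F^{\circ n}(w) = z} G(w) \le G(z).
$$
There is a countable set $E \ni 0$ outside of which equality holds for all $n$.
\end{lemma}

\begin{proof}
As $g \ge 0$, the inequality follows by letting $r \to 1$ in (\ref{eq:jensen}). If $F_z$ is a Blaschke product, then evaluating it at the origin gives equality for $n = 1$. Let $E$ consist of $0$, the points $z$ for which $F_z$ is not a Blaschke product, and their forward orbits. Pre-images of points outside $E$ lie outside $E$, so we may induct on $n$.
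\end{proof}

\begin{lemma}
\label{contraction}
With $\kappa = (1 + |F'(0)|)/2 < 1$, we have $q(F(w)) \le \kappa \, q(w)$ for all $w \in \D$.
\end{lemma}

\begin{proof}
Let $r = |w|$ and $b = |F'(0)| < 1$. The Schwarz--Pick lemma for $F(w)/w$ gives $|F(w)| \le r(r+b)/(1+br)$. Hence,
$$
q(F(w)) \, \le \, \frac{r(r+b)}{1-r^2} \, = \, \frac{r+b}{1+r} \cdot q(w) \, \le \, \kappa \, q(w),
$$
as desired.
\end{proof}

\begin{lemma}
\label{a-priori}
For any $z \in \D \setminus \{0\}$ and $R > 0$,
$$
e^{-R} \mathcal N(z,R) \le C \, G(z) (1 + G(z)).
$$
\end{lemma}

\begin{proof}
By Lemma \ref{contraction}, an orbit visits each annulus $A_j = \{ \kappa^{-j} \le q < \kappa^{-j-1} \}$, $j \in \mathbb Z$, at most once. Fix $j$, and let $s_k(z)$ be the sum of $G(w)$ over the pre-images $w \in A_j$ of $z$ of order at most $k$. We claim that $s_k \le G$. This is clear if $k = 0$ or $z \in A_j$, since then the only possible term is $w = z$. Otherwise, by induction and Lemma \ref{heights},
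$$
s_k(z) = \sum_{F(w) = z} s_{k-1}(w) \le G(z).
$$
In view of (\ref{eq:Gq}), $A_j$ contains at most $(1 + \kappa^{-j-1}) \, G(z)$ repeated pre-images of $z$.

The points counted by $\mathcal N(z,R)$ satisfy $|z| \le q(w) < e^R$. Thus, the annuli with $j \ge 0$ contribute at most $C e^R G(z)$ in total. At most $C(1 + G(z))$ annuli with $j < 0$ contribute, each no more than $2G(z)$.
\end{proof}

\section{The Average of the Counting Function}
\label{sec:average}

Consider the pullbacks of the hyperbolic metric under the iterates of $F$:
$$
\lambda_n = \frac{2 |(F^{\circ n})'|}{1 - |F^{\circ n}|^2}, \qquad n \ge 0.
$$
They decrease in $n$ by the Schwarz lemma, and tend to zero since $F^{\circ n} \to 0$ uniformly on compact sets. As $F$ is not a rotation, the measure
$$
d\sigma = \frac{1}{2\pi} (\lambda_0^2 - \lambda_1^2) \, dA
$$
has a smooth positive density with respect to the Euclidean area $dA$.

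\begin{theorem}
\label{average}
For any $R > 0$,
\begin{equation}
\label{eq:average}
\int_\D \mathcal N(z,R) \, d\sigma(z) = \cosh R - 1.
\end{equation}
Furthermore,
\begin{equation}
\label{eq:lyapunov}
\int_\D G \, d\sigma = \chi.
\end{equation}
\end{theorem}

\begin{proof}
Since $(\lambda_j \circ F^{\circ n}) \, |(F^{\circ n})'| = \lambda_{n+j}$, the changes of variables $z = F^{\circ n}(w)$ give
$$
\int_\D \mathcal N(z,R) \, d\sigma(z) = \frac{1}{2\pi} \sum_{n \ge 0} \int_{B_R} (\lambda_n^2 - \lambda_{n+1}^2) \, dA = \frac{1}{2\pi} \int_{B_R} \lambda_0^2 \, dA = \cosh R - 1.
$$

The function $H(z) = \log \frac{1 - |F(z)|^2}{1 - |z|^2}$ vanishes at the origin and has Laplacian $\lambda_0^2 - \lambda_1^2$. By Green's formula,
\begin{equation}
\label{eq:green}
\int_\D \log^+ \frac{r}{|z|} \, d\sigma(z) = \int_{\partial \D} H(r\zeta) \, dm(\zeta).
\end{equation}
We split the integrand on the right as
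$$
H(r\zeta) = \Bigl \{ d_\D(0, r\zeta) - d_\D(0, F(r\zeta)) \Bigr \} + 2 \log \frac{1 + |F(r\zeta)|}{1+r}.
$$
The first term is non-negative and increasing in $r$, by the Schwarz lemma and the triangle inequality. It tends to $\log |F'(\zeta)|$ by the Julia--Carath\'eodory theorem. The second term is bounded, and tends to zero a.e.~because $F$ is inner. Letting $r \to 1$ in (\ref{eq:green}) proves (\ref{eq:lyapunov}).
\end{proof}

In particular, $\chi > 0$. Since $\sigma$ has a bounded density near the origin and $G$ is bounded away from the origin, (\ref{eq:lyapunov}) also shows that the majorant in Lemma \ref{a-priori} is integrable:
\begin{equation}
\label{eq:majorant}
G(1+G) \in L^1(\sigma).
\end{equation}

\part{One Component Inner Functions}
\label{part:one}

In this part, $F$ satisfies the hypotheses of Theorem \ref{thm-sharp}. In Section \ref{sec:branches}, we compare $\mathcal N$ with a counting function on the boundary. In Section \ref{sec:renewal}, we show that along subsequences, the latter is asymptotic to a multiple of $e^T$. The multiple is identified in Section \ref{sec:counting}.

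\section{Inverse Branches}
\label{sec:branches}

Choose $0 < h < 1$ so that $F$ is a covering map over $\{ e^{-h} < |z| < 1 \}$. We use the coordinate $z = e^{iu}$, where $u$ lies in the strip $\Sigma = \{ 0 < \im u < h \}$, so that $G(z) = \im u$. As $\Sigma$ is simply connected and $|F(w)| \le |w|$, each lift of $u \mapsto e^{iu}$ under $F$ can be written as $e^{i\phi}$ for a holomorphic map $\phi: \Sigma \to \Sigma$. We pick one $\phi$ for each lift and call the resulting family $\Phi_1$.

Let $\Phi_n$ be the family of $n$-fold compositions of maps from $\Phi_1$, with $\Phi_0 = \{\mathrm{id}\}$, and let $\Phi = \bigsqcup_{n \ge 0} \Phi_n$. By uniqueness of lifts, the maps $e^{i\phi}$ with $\phi \in \Phi_n$ are precisely the continuous solutions of
\begin{equation}
\label{eq:branch}
F^{\circ n}(e^{i\phi(u)}) = e^{iu}, \qquad u \in \Sigma,
\end{equation}
and their values at $u$ list the $n$-fold pre-images of $e^{iu}$ without repetition. The substitution $u \mapsto u + 2\pi$ permutes these solutions.

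\begin{lemma}
\label{branches}
Each $\phi \in \Phi$ extends holomorphically to $\{ |\im u| < h \}$, and is real with $\phi' > 0$ on $\R$. There is a $y_0 \in (0,h)$ such that for all $\phi \in \Phi_n$, $n \ge 0$, all $x, x' \in \R$ and all $0 < y \le y_0$,
\begin{gather}
|\log \phi'(x) - \log \phi'(x')| \le C |x - x'|, \label{eq:horizontal} \\
e^{-Cy} \le \frac{\im \phi(x+iy)}{y \, \phi'(x)} \le e^{Cy}, \label{eq:vertical} \\
\phi'(x) \le \kappa^n, \qquad \sum_{\phi \in \Phi_n} \phi'(x) = 1. \label{eq:weights}
\end{gather}
\end{lemma}

\begin{proof}
Since $0 < \im \phi(u) \le \im u$, the map $\phi$ extends by Schwarz reflection. The extension preserves the sign of the imaginary part, which forces $\phi' > 0$ on $\R$. By (\ref{eq:branch}), $\phi$ is injective on the upper half of the disk $\{|u - x| < h\}$. By symmetry, and as it is increasing on $\R$, it is injective on the whole disk. Koebe's distortion theorem gives $|\phi''(x)| \le C \phi'(x)$ and
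$$
|\phi(x+iy) - \phi(x) - iy \, \phi'(x)| \le C y^2 \phi'(x), \qquad 0 < y \le h/2,
$$
which imply (\ref{eq:horizontal}) and (\ref{eq:vertical}).

Let $z = e^{i(x+iy)}$. By (\ref{eq:Gq}) and Lemma \ref{contraction}, $\im \phi(x+iy) \le \kappa^n/q(z) = \kappa^n (e^y - 1)$. By Lemma \ref{heights}, $\sum_{\phi \in \Phi_n} \im \phi(x+iy) = y$ for all but countably many $y$. Using (\ref{eq:vertical}) and letting $y \to 0$, we get (\ref{eq:weights}).
\end{proof}

We define the {\em boundary counting function} by
$$
N(x,T) = \# \bigl \{ \phi \in \Phi : \phi'(x) > e^{-T} \bigr \}, \qquad x, T \in \R.
$$
It is $2\pi$-periodic in $x$, increasing in $T$, and vanishes for $T \le 0$.

\begin{corollary}
\label{comparison}
If $z = e^{i(x+iy)}$ with $0 < y \le y_0$, then
$$
N \bigl (x, R + \log (y/2) - Cy \bigr ) \, \le \, \mathcal N(z,R) \, \le \, N \bigl (x, R + \log (y/2) + Cy \bigr ).
$$
In particular, $N(x,T) \le C e^T$.
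\end{corollary}

\begin{proof}
By (\ref{eq:Gq}) and (\ref{eq:vertical}), the pre-image $w = e^{i\phi(x+iy)}$ satisfies
$$
d_\D(0,w) = \log \coth \frac{\im \phi(x+iy)}{2} = \log \frac{2}{y \, \phi'(x)} + O(y),
$$
uniformly in $\phi$. For the last statement, take $y = y_0$ and apply Lemma \ref{a-priori}.
\end{proof}

\section{The Renewal Equation}
\label{sec:renewal}

By a {\em solution}, we mean a bounded Lipschitz function $V: \R^2 \to \R$ which is $2\pi$-periodic in the first variable and satisfies
\begin{equation}
\label{eq:renewal}
V(x,T) = \sum_{\phi \in \Phi_1} \phi'(x) \, V \bigl (\phi(x), T + \log \phi'(x) \bigr ).
\end{equation}
By (\ref{eq:weights}), the right hand side is an average with positive weights. Hence, if a solution attains its maximum at $(x,T)$, it also does so at each of the points on the right. Note too that (\ref{eq:renewal}) is preserved by translations in $T$ and by bounded pointwise limits.

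\begin{theorem}
\label{liouville}
Every solution is constant.
\end{theorem}

\begin{proof}
Fix a branch $\psi \in \Phi_1$. It is a contraction of $\R$, so its iterates converge to a fixed point $\xi$. In particular, $\xi$ belongs to every non-empty closed set $K \subset \R$ with $\psi(K) \subset K$. Let $\ell = - \log \psi'(\xi) > 0$.

\medskip

{\em Step 1.} We first show that a solution $V$ is $\ell$-periodic in $T$. The difference
$$
D(x,T) = V(x, T + \ell) - V(x,T)
$$
is also a solution. It suffices to prove that $s = \sup D$ is zero, as the same will then hold for $-V$. Choose $(x_j, T_j) \in [0, 2\pi] \times \R$ with $D(x_j, T_j) \to s$. By the Arzel\`a--Ascoli theorem, we may assume that $x_j \to x_*$ and that $V(x, T + T_j)$ converges locally uniformly to a solution $V_*$. The corresponding difference $D_*$ attains its maximum $s$ at $(x_*, 0)$, and therefore at all of the points
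$$
P_k = \bigl ( \psi^{\circ k}(x_*), \, \log (\psi^{\circ k})'(x_*) \bigr ), \qquad k \ge 0.
$$
Since $\psi^{\circ k}(x_*) \to \xi$, the distance between $P_k + (0,\ell)$ and $P_{k-1}$ tends to zero. Thus,
$$
s = D_*(P_k) = V_*(P_{k-1}) - V_*(P_k) + o(1), \qquad \text{as } k \to \infty.
$$
As $V_*$ is bounded, averaging over $k$ shows that $s = 0$.

\medskip

{\em Step 2.} For $\tau \in (2\pi/\ell) \mathbb Z$, the Fourier coefficient $a(x) = \int_0^\ell V(x,T) e^{-i\tau T} dT$ is Lipschitz, $2\pi$-periodic, and satisfies
\begin{equation}
\label{eq:eigenfunction}
a(x) = \sum_{\phi \in \Phi_1} \phi'(x) \cdot \phi'(x)^{i\tau} a(\phi(x)).
\end{equation}
If $\tau = 0$, then $a$ is real, and the sets where it attains its maximum and minimum are mapped into themselves by $\psi$. Both contain $\xi$, so $a$ is constant.

It remains to show that $a \equiv 0$ when $\tau \ne 0$. Suppose not, and let $K$ be the set where $|a|$ is maximal. For $x \in K$, the triangle inequality applied to (\ref{eq:eigenfunction}) is an equality, so all of the numbers $\phi'(x)^{i\tau} a(\phi(x))$ are equal to $a(x)$. By induction,
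\begin{equation}
\label{eq:coboundary}
\phi(x) \in K \quad \text{and} \quad \phi'(x)^{i\tau} = \frac{a(x)}{a(\phi(x))}, \qquad x \in K, \quad \phi \in \Phi.
\end{equation}
Consequently, $K$ contains $\xi$, its translate $\xi + 2\pi$, and the points $\xi_k = \psi^{\circ k}(\xi + 2\pi)$, which strictly decrease to $\xi$.

\medskip

{\em Step 3.} We claim that $a(x) = a(\xi)$ if $x \in K$ is close to $\xi$. By (\ref{eq:horizontal}), for such an $x$, the numbers
$$
\beta_\phi = \tau \log \frac{\phi'(x)}{\phi'(\xi)}, \qquad \phi \in \Phi,
$$
all lie in $[-\pi/2, \pi/2]$. By (\ref{eq:coboundary}) and the bound $\phi' \le \kappa^n$,
$$
e^{i\beta_\phi} = \frac{a(x)}{a(\xi)} \cdot \frac{a(\phi(\xi))}{a(\phi(x))} = \frac{a(x)}{a(\xi)} + O(\kappa^n),
$$
uniformly over $\phi \in \Phi_n$. On the other hand, as $\sum_{\Phi_n} \phi'(x) = \sum_{\Phi_n} \phi'(\xi)$, each $\Phi_n$ contains a branch with $\beta_\phi \ge 0$ and a branch with $\beta_\phi \le 0$. Letting $n \to \infty$, we see that $a(x)/a(\xi)$ lies on both of the arcs $\{ e^{i\beta} : 0 \le \pm \beta \le \pi/2 \}$. This proves the claim.

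It follows that $\psi'(\xi_k)^{i\tau} = a(\xi_k)/a(\xi_{k+1}) = 1$ for all large $k$. Being real-analytic, $(\psi')^{i\tau}$ is identically $1$, so $\psi'$ is constant. If we write $\psi(u) = u/d + b$ with $d > 1$ and $b \in \R$, then (\ref{eq:branch}) says that $F(e^{iu}) = e^{id(u-b)}$ on a horizontal strip. By periodicity, $d$ is an integer and $F(z) = e^{-idb} z^d$, contrary to our assumption.
\end{proof}

\begin{corollary}
\label{subsequence}
Any sequence tending to $+\infty$ has a subsequence $\{R_k\}$ such that for some constant $c \ge 0$,
$$
e^{-R_k} N(x, R_k + T) \to c \, e^T, \qquad \text{for all } x, T \in \R.
$$
\end{corollary}

\begin{proof}
Consider the smoothed counting function
$$
v(x,T) = e^{-T} \int_{-\infty}^T N(x,S) \, dS.
$$
Since $N(x,T) \le Ce^T$, it is bounded and uniformly Lipschitz in $T$. By (\ref{eq:horizontal}), we have $v(x',T) \le e^{\varepsilon} v(x, T + \varepsilon)$ with $\varepsilon = C|x - x'|$, so $v$ is Lipschitz in both variables. Sorting the branches by the map that is applied first, we get
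$$
N(x,T) = \mathbf 1_{\{T > 0\}} + \sum_{\phi \in \Phi_1} N \bigl (\phi(x), T + \log \phi'(x) \bigr ).
$$
Hence, $v$ satisfies (\ref{eq:renewal}) with the extra term $e^{-T} \max(T,0)$ on the right, which vanishes as $T \to \infty$. By the Arzel\`a--Ascoli theorem, along a subsequence, $v(x, R_k + T)$ converges to a solution, that is, to a constant $c$.

Fix $x$ and set $I_k(T) = e^T v(x, R_k + T)$, so that $I_k(T) \to c \, e^T$. As $N$ is increasing,
$$
\frac{I_k(T) - I_k(T - \varepsilon)}{\varepsilon} \, \le \, e^{-R_k} N(x, R_k + T) \, \le \, \frac{I_k(T + \varepsilon) - I_k(T)}{\varepsilon}
$$
for any $\varepsilon > 0$. To finish, let $k \to \infty$ and then $\varepsilon \to 0$.
\end{proof}

\section{Orbit Counting}
\label{sec:counting}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Let $\{R_k\}$ and $c$ be as in Corollary \ref{subsequence}.

\medskip

{\em Step 1.} We show that for any $z$ outside the countable set $E$ of Lemma \ref{heights},
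\begin{equation}
\label{eq:limit}
e^{-R_k} \mathcal N(z, R_k) \to \frac{c}{2} \, G(z).
\end{equation}
For any $n \ge 1$, we have
$$
e^{-R} \mathcal N(z,R) = \sum_{j < n} \ \sum_{F^{\circ j}(w) = z} e^{-R} \, \mathbf 1_{B_R}(w) + \sum_{F^{\circ n}(w) = z} e^{-R} \mathcal N(w,R).
$$
Since $\mathbf 1_{B_R}(w) \le \mathcal N(w,R)$ and $G(w) \le G(z)$, Lemma \ref{a-priori} bounds each term on the right by $C(1+G(z)) \, G(w)$. These bounds are summable by Lemma \ref{heights}, so we may estimate the upper and lower limits term by term. The first sum tends to zero.

In the second sum, $G(w) \le \varepsilon_n := \kappa^n/q(z)$. Take $n$ so large that $\varepsilon_n \le y_0$. By Corollaries \ref{comparison} and \ref{subsequence}, the limit points of $e^{-R_k} \mathcal N(w, R_k)$ lie between the two numbers $\frac{c}{2} G(w) e^{\pm C \varepsilon_n}$. As $z \notin E$, the $G(w)$ add up to $G(z)$. Therefore, the limit points of $e^{-R_k} \mathcal N(z, R_k)$ lie between $\frac{c}{2} G(z) e^{\pm C \varepsilon_n}$. Letting $n \to \infty$ gives (\ref{eq:limit}).

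\medskip

{\em Step 2.} By Lemma \ref{a-priori} and (\ref{eq:majorant}), we may integrate (\ref{eq:limit}) against $\sigma$. Theorem \ref{average} yields $1/2 = c\chi/2$, so $c = 1/\chi$. Thus, for $z \notin E$, every sequence of radii tending to infinity has a subsequence along which $e^{-R} \mathcal N(z,R) \to G(z)/(2\chi)$. This proves the theorem.
\end{proof}

\part{General Inner Functions}
\label{part:general}

We now drop the one component assumption and prove Theorem \ref{thm-cesaro}. The argument relies only on Sections \ref{sec:inner} and \ref{sec:average}.

\section{Orbit Counting up to a Ces\`aro Average}

Let $r = \tanh(R/2)$ be the Euclidean radius of $B_R$. Since $\log \tanh (S/2)$ has derivative $1/\sinh S$,
\begin{equation}
\label{eq:U}
U(z,R) := \int_0^R \frac{\mathcal N(z,S)}{\sinh S} \, dS = \sum_{n \ge 0} \ \sum_{F^{\circ n}(w) = z} \log^+ \frac{r}{|w|}.
\end{equation}
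We compare this with the mean time that orbits starting on $\partial B_R$ spend in $\{|w| \ge 1/2\}$:
$$
M(R) = \sum_{n \ge 0} m \bigl ( \{ \zeta \in \partial \D : |F^{\circ n}(r\zeta)| \ge 1/2 \} \bigr ).
$$
All we need to know about $M(R)$ is that it does not depend on $z$, and that it is at most $C(1+R)$ by Lemma \ref{contraction}.

\begin{lemma}
\label{proportional}
For all $z \in \D \setminus \{0\}$ outside a Borel set of logarithmic capacity zero,
\begin{equation}
\label{eq:proportional}
U(z, j^2) = M(j^2) \, G(z) + o(j^2), \qquad \text{as } j \to \infty, \quad j \in \mathbb N.
\end{equation}
\end{lemma}

\begin{proof}
Set $k(z,w) = G(z) \mathbf 1_{\{|w| < 1/2\}} - g(z,w)$. Summing Jensen's formula (\ref{eq:jensen}) over $n$, we get
\begin{equation}
\label{eq:error}
U(z,R) - M(R) \, G(z) = \sum_{n \ge 0} \int_{\partial \D} k \bigl (z, F^{\circ n}(r\zeta) \bigr ) \, dm(\zeta).
\end{equation}
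Let $\mu \ge 0$ be a finite measure with compact support in $\D \setminus \{0\}$ whose potential $\int g(z,w) \, d\mu(z)$ is bounded, for instance, area measure on a closed annulus. Then,
$$
\int |k(z,w)| \, d\mu(z) \le C_\mu \min \bigl ( q(w), 1/q(w) \bigr ), \qquad w \in \D.
$$
Indeed, the left hand side is bounded. Moreover, $g(z,w)$ is smooth off the diagonal, equals $G(z)$ at $w = 0$ and vanishes for $|w| = 1$. So, uniformly for $z$ in the support of $\mu$, $k(z,w)$ is $O(|w|)$ near the origin and $O(1 - |w|)$ near the unit circle.

By Lemma \ref{contraction}, the sum of $\min(q, 1/q)$ along any forward orbit is dominated by two geometric series, and is at most $2/(1-\kappa)$. Hence, (\ref{eq:error}) gives
$$
\int \bigl | U(z,R) - M(R) \, G(z) \bigr | \, d\mu(z) \le \frac{2C_\mu}{1 - \kappa}, \qquad R > 0.
$$
It follows that $\sum_j j^{-2} |U(z,j^2) - M(j^2) G(z)|$ is $\mu$-integrable, so (\ref{eq:proportional}) holds $\mu$-almost everywhere. In particular, it holds Lebesgue almost everywhere.

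If the Borel set where (\ref{eq:proportional}) fails had positive capacity, it would contain a compact set of positive capacity. By Frostman's theorem \cite[Theorem 3.3.4]{ransford}, the equilibrium measure $\mu$ of that compact set satisfies $\sup_w \int \log \frac{1}{|z-w|} \, d\mu(z) < \infty$. As $g(z,w) \le \log \frac{2}{|z-w|}$, the argument above applies to $\mu$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cesaro}]
Write $\mathcal A(z,R) = \frac{1}{R} \int_0^R e^{-S} \mathcal N(z,S) \, dS$. For fixed $z \ne 0$, the difference $U(z,R) - 2R \, \mathcal A(z,R)$ is bounded in $R$. This is because $\mathcal N(z,S)$ vanishes for small $S$ and is $O(e^S)$, while $1/\sinh S = 2e^{-S} + O(e^{-3S})$ as $S \to \infty$. The numbers $c_j = M(j^2)/j^2$ are bounded, and by Lemma \ref{proportional},
\begin{equation}
\label{eq:final}
2 \mathcal A(z, j^2) - c_j \, G(z) \to 0
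\end{equation}
outside a set of capacity zero, and in particular, $\sigma$-almost everywhere.

By Lemma \ref{a-priori} and (\ref{eq:majorant}), we may integrate (\ref{eq:final}) against $\sigma$. According to Theorem \ref{average}, $\int G \, d\sigma = \chi$ and
$$
\int_\D 2 \mathcal A(z,R) \, d\sigma(z) = \frac{2}{R} \int_0^R \frac{\cosh S - 1}{e^S} \, dS \to 1.
$$
Therefore, $c_j \to 1/\chi$, and (\ref{eq:final}) becomes $\mathcal A(z,j^2) \to G(z)/(2\chi)$. Since $R \, \mathcal A(z,R)$ is increasing in $R$ and $(j+1)^2/j^2 \to 1$, the same limit holds as $R \to \infty$ through all real values.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} P.~R.~Ahern, D.~N.~Clark, {\em On inner functions with $H^p$-derivative}, Michigan Math. J. 21 (1974), 115--127.

\bibitem{BN} K.~Bampouras, A.~Nicolau, {\em Inner functions, M\"obius distortion and angular derivatives}, arXiv:2503.03414.

\bibitem{cohn} W.~Cohn, {\em Carleson measures for functions orthogonal to invariant subspaces}, Pacific J. Math. 103 (1982), 347--364.

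\bibitem{feller} W.~Feller, {\em An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{ivrii-inner} O.~Ivrii, {\em Prescribing inner parts of derivatives of inner functions}, J. Anal. Math. 139 (2019), 495--519.

\bibitem{ivrii-parabolic} O.~Ivrii, {\em Dynamics of simply parabolic inner functions}, arXiv:2606.19260.

\bibitem{IU23} O.~Ivrii, M.~Urba\'nski, {\em Inner functions, composition operators, symbolic dynamics and thermodynamic formalism}, arXiv:2308.16063.

\bibitem{IU24} O.~Ivrii, M.~Urba\'nski, {\em Inner functions and laminations}, arXiv:2405.02878.

\bibitem{kesten} H.~Kesten, {\em Renewal theory for functionals of a Markov chain with general state space}, Ann. Probab. 2 (1974), 355--386.

\bibitem{lalley} S.~P.~Lalley, {\em Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits}, Acta Math. 163 (1989), 1--55.

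\bibitem{mcmullen} C.~T.~McMullen, {\em Thermodynamics, dimension and the Weil--Petersson metric}, Invent. Math. 173 (2008), 365--425.

\bibitem{nevanlinna} R.~Nevanlinna, {\em Analytic Functions}, Springer, 1970.

\bibitem{PP} W.~Parry, M.~Pollicott, {\em Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque 187--188 (1990).

\bibitem{ransford} T.~Ransford, {\em Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\end{thebibliography}

\end{document}
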